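# Commuting Conjugacy Classes in the Cosets of a Normal Subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. R. Britnell and M. Wildon considered a finite group $G$ with a normal subgroup $H$ such that $G/H$ is cyclic. They conjectured that the non-split conjugacy classes in any two cosets of $H$ can be matched so that matched classes contain commuting elements. We prove this conjecture in a stronger form, which also applies to some non-cyclic abelian quotients. For abelian quotients of prime power order, we determine the pairs of cosets for which such a matching always exists. We also answer their second question: if $H$ has prime index and all its non-central classes split, then $H$ is nilpotent.

*2020 Mathematics Subject Classification:* 20E45; 20D60; 05D15

## 1 Introduction

Let $H$ be a normal subgroup of a finite group $G$ with an abelian quotient. Every conjugacy class of $G$ lies in one coset of $H$, and one can ask how the classes in different cosets are related. A class is called *non-split* if $H$ acts transitively on it by conjugation. If $G/H$ is cyclic, all cosets contain the same number of non-split classes. As noted in [1], this is a special case of a result of I. M. Isaacs. Finer counting results for cyclic quotients were obtained in [2]. For abelian quotients, T. Dokchitser and V. Dokchitser [4] related the classes in a coset to the irreducible characters of $G$.

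In [1], J. R. Britnell and M. Wildon asked whether this equality of numbers is realized by the relation of commuting. Two classes *commute* if an element of one commutes with an element of the other. They proved that, if one of two cosets generates $G/H$, there is a bijection between their non-split classes under which corresponding classes commute. They conjectured that the same holds for any two cosets. This does not follow by composing two bijections, since the relation of commuting is not transitive.

The paper [1] contains a second open question. Suppose that $H$ has prime index $p$. If all non-identity classes in $H$ split, then $H$ is nilpotent by a theorem of J. G. Thompson [9]. Britnell and Wildon asked whether it is enough that the non-central classes in $H$ split. They noted that this is so for $p=2$.

Here we prove the conjecture (Theorem 3.1) and give a positive answer to the question for all primes (Theorem 4.1). Theorem 3.1 holds for any two elements $a,b$ of an abelian quotient $A=G/H$ such that $A/\langle a\rangle$ and $A/\langle b\rangle$ are cyclic. Its proof combines the double counting and the matching argument of [1] with the action of invertible $2\times2$ matrices on commuting pairs. This action is familiar from the theory of orbifolds [3]. For a cyclic quotient, W. Ebeling and S. M. Gusein-Zade [5, Proposition 4.2] used it to compare sums over the commuting pairs in different pairs of cosets. Theorem 4.1 is a short deduction from a theorem of D. R. Hughes, J. G. Thompson, and O. H. Kegel.

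## 2 Non-split classes and commuting pairs

Throughout, $G$ is a finite group of order $N$ and $H$ is a normal subgroup such that $A=G/H$ is abelian. We regard the elements of $A$ as subsets of $G$. For a prime $p$, the $p$-part of an element $x$ is denoted by $x_p$, and the Sylow $p$-subgroup of $A$ by $A_p$.

The class $x^G$ is non-split if $x^G=x^H$. This holds if and only if $C_G(x)H=G$, that is, if and only if $C_G(x)$ maps onto $A$. For $a\in A$, let $\mathcal N(a)$ be the set of non-split classes contained in $a$.

**Definition 2.1.** A *commuting matching* between $a$ and $b$ is a bijection $\mathcal N(a)\to\mathcal N(b)$ such that every class commutes with its image.

**Definition 2.2.** An element $a\in A$ is *cocyclic* if $A/\langle a\rangle$ is cyclic, that is, if $A=\langle a,a'\rangle$ for some $a'\in A$.

If $A$ is cyclic, all its elements are cocyclic. For $a,a'\in A$, put
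$$\Omega(a,a')=\{(x,x')\in a\times a' : xx'=x'x\}.$$
The following statement is a version of the count in the proof of [1, Theorem 1].

**Proposition 2.3.** *Let $A=\langle a,a'\rangle$. If $(x,x')\in\Omega(a,a')$, then $x^G\in\mathcal N(a)$. For each $C\in\mathcal N(a)$, there are exactly $|H|$ pairs $(x,x')\in\Omega(a,a')$ with $x\in C$.*

*Proof.* If $(x,x')\in\Omega(a,a')$, then $C_G(x)$ contains $x$ and $x'$, and hence maps onto $A$.

Let $C\in\mathcal N(a)$ and $x\in C$. Since $C_G(x)$ maps onto $A$ with kernel $C_H(x)$, it has exactly $|C_H(x)|$ elements in $a'$. Since $C=x^H$, this number equals $|H|/|C|$. Summing over $x\in C$ gives the statement. ∎

All elements of $G$ have order dividing $N$. Therefore a matrix
$$M=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in \mathrm{GL}_2(\mathbb Z/N\mathbb Z)$$
can be applied to a commuting pair by the rule
$$M(x,x')=\big(x^{\alpha}(x')^{\beta},\;x^{\gamma}(x')^{\delta}\big).\tag{2.1}$$
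As $\langle x,x'\rangle$ is abelian, this defines an action of $\mathrm{GL}_2(\mathbb Z/N\mathbb Z)$ on the set of commuting pairs of $G$. The action preserves the subgroup generated by a pair. The same formula defines an action on $A\times A$, and the projection to $A\times A$ is equivariant. Thus, if $M(a,a')=(b,b')$, we obtain a bijection
$$M\colon\Omega(a,a')\longrightarrow\Omega(b,b').\tag{2.2}$$

**Remark 2.4.** Let $\langle a\rangle=\langle c\rangle$. Every unit modulo the order of $a$ lifts to a unit modulo $N$, so $c=a^k$ for some $k$ prime to $N$. The map $x\mapsto x^k$ is a bijection from $a$ to $c$. It commutes with conjugation and preserves centralizers. Hence it induces a commuting matching between $a$ and $c$ (cf. [1, Lemma 3]).

## 3 Commuting matchings for cocyclic cosets

**Theorem 3.1.** *Let $a,b\in A$ be cocyclic, and let $\pi$ be the set of primes dividing the order of $a^{-1}b$. Then there are systems of representatives $x_1,\dots,x_r$ of $\mathcal N(a)$ and $y_1,\dots,y_r$ of $\mathcal N(b)$ such that, for all $i$,*
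$$x_iy_i=y_ix_i\qquad\text{and}\qquad (x_i)_p=(y_i)_p\quad\text{for every prime }p\notin\pi .$$
*In particular, if $G/H$ is cyclic, there is a commuting matching between any two cosets of $H$.*

Fix $a'\in A$ with $A=\langle a,a'\rangle$. For a prime $p$ dividing $N$, let $N_p$ be the largest power of $p$ dividing $N$.

**Proposition 3.2.** *There is a matrix $M\in\mathrm{GL}_2(\mathbb Z/N\mathbb Z)$ such that the first component of $M(a,a')$ is $b$, and such that $M$ is the identity matrix modulo $N_p$ for every prime divisor $p\notin\pi$ of $N$.*

*Proof.* By the Chinese remainder theorem, we may choose $M$ separately modulo each $N_p$. Modulo $N_p$, it has to be invertible and its first row has to satisfy
$$b_p=a_p^{\alpha}(a'_p)^{\beta}.\tag{3.1}$$
If $p\notin\pi$, then $a_p=b_p$, and we take the identity matrix.

Let $p\in\pi$. The homomorphism
$$\varphi\colon\mathbb Z^2\to A_p,\qquad \varphi(\alpha,\beta)=a_p^{\alpha}(a'_p)^{\beta},$$
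is surjective, so (3.1) has a solution. We show that it has a solution outside $p\mathbb Z^2$.

Suppose that some solution lies in $p\mathbb Z^2$. Then $b_p$ belongs to the subgroup $\Phi$ of $p$th powers in $A_p$. Therefore $A_p/\Phi$ is a quotient of $A_p/\langle b_p\rangle$, and so it is cyclic. On the other hand,
$$A_p/\Phi\cong\mathbb Z^2/(\operatorname{Ker}\varphi+p\mathbb Z^2).$$
Hence $\operatorname{Ker}\varphi$ contains a vector outside $p\mathbb Z^2$. Adding this vector to the given solution, we obtain a solution outside $p\mathbb Z^2$.

Take such a solution $(\alpha,\beta)$ as the first row. Take $(0,1)$ as the second row if $p\nmid\alpha$, and $(1,0)$ otherwise. In both cases the determinant is prime to $p$. ∎

We shall use the following theorem of D. Kőnig [8]: *a finite bipartite multigraph in which all vertices have the same positive degree has a perfect matching.*

*Proof of Theorem 3.1.* Let $M$ be as in Proposition 3.2, and put $(b,b')=M(a,a')$. Then $\langle b,b'\rangle=\langle a,a'\rangle=A$.

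We define a bipartite multigraph $\Gamma$ whose two parts are disjoint copies of $\mathcal N(a)$ and $\mathcal N(b)$. Its edges are the elements of $\Omega(a,a')$. If $(x,x')\in\Omega(a,a')$ and $(y,y')=M(x,x')$, then the edge $(x,x')$ joins $x^G$ to $y^G$. Both classes are non-split by Proposition 2.3, applied to $(a,a')$ and to $(b,b')$.

By Proposition 2.3, every vertex in $\mathcal N(a)$ has degree $|H|$. Let $D\in\mathcal N(b)$. Under the bijection (2.2), the edges at $D$ correspond to the pairs $(y,y')\in\Omega(b,b')$ with $y\in D$. By Proposition 2.3 again, there are $|H|$ of them. Thus all vertices of $\Gamma$ have degree $|H|$, and $\Gamma$ has a perfect matching.

Let $(x_i,x_i')$, $i=1,\dots,r$, be the edges of this matching, and put $y_i=x_i^{\alpha}(x_i')^{\beta}$, where $(\alpha,\beta)$ is the first row of $M$. The elements $x_i$ and $y_i$ form systems of representatives of $\mathcal N(a)$ and $\mathcal N(b)$, respectively. Both $x_i$ and $y_i$ lie in the abelian group $\langle x_i,x_i'\rangle$, so they commute. For a prime divisor $p\notin\pi$ of $N$, one has $(\alpha,\beta)\equiv(1,0)$ modulo $N_p$, and therefore $(y_i)_p=(x_i)_p$. ∎

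Britnell and Wildon showed that, if $H$ has prime index, the classes in all cosets can be matched simultaneously [1, Theorem 2]. This is a special case of the next statement, with $a$ the identity and $b$ a generator.

**Theorem 3.3.** *Let $a,b\in A$ be cocyclic, and let $\Sigma$ be the set of all cosets which generate $\langle a\rangle$ or $\langle b\rangle$. Then the non-split classes in the cosets of $\Sigma$ can be partitioned into sets with the following properties:*

1. *each set contains exactly one class from each coset in $\Sigma$;*
2. *the classes in each set have representatives which commute pairwise.*

*Proof.* Let $x_i$ and $y_i$ be as in Theorem 3.1. For each generator $c$ of $\langle a\rangle$, choose $k$ prime to $N$ with $c=a^k$, and put $g_{i,c}=x_i^k$. For each remaining $c\in\Sigma$, choose $k$ prime to $N$ with $c=b^k$, and put $g_{i,c}=y_i^k$.

By Remark 2.4, for each $c$ the elements $g_{1,c},\dots,g_{r,c}$ form a system of representatives of $\mathcal N(c)$. For each $i$, all the elements $g_{i,c}$ lie in the abelian group $\langle x_i,y_i\rangle$. So the sets $\{g_{i,c}^G : c\in\Sigma\}$ form the required partition. ∎

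For quotients of prime power order, Theorem 3.1 and Remark 2.4 cover all cases in which a matching is guaranteed.

**Theorem 3.4.** *Let $A$ be a finite abelian $p$-group and let $a,b\in A$. The following conditions are equivalent:*

1. *for every finite group $G$ and every epimorphism $G\to A$, there is a commuting matching between the cosets $a$ and $b$ of the kernel;*
2. *either $\langle a\rangle=\langle b\rangle$, or both $a$ and $b$ are cocyclic.*

*Proof.* The second condition implies the first by Remark 2.4 and Theorem 3.1.

Suppose that the second condition fails. We may assume that $b$ is not cocyclic. If $a\in\langle b\rangle$, then $a$ is not cocyclic either and $b\notin\langle a\rangle$, and we interchange $a$ and $b$. Thus we may assume that $B=A/\langle b\rangle$ has rank $d\ge2$ and that the image $\bar a$ of $a$ in $B$ is non-trivial.

Put
$$\nu=\sum_{g\in B}g\in\mathbb F_p[B],\qquad V=\mathbb F_p[B]/\mathbb F_p\nu,\qquad G=V\rtimes A,\qquad H=V .$$
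Conjugation by $w\in V$ sends $(v,c)$ to $(v+(1-c)w,\,c)$. Conjugation by $e\in A$ sends $(v,c)$ to $(ev,c)$. Hence the $H$-orbits in the coset $c$ correspond to the elements of $V_c=V/(1-c)V$, and the non-split classes correspond to those fixed by $A$:
$$|\mathcal N(c)|=|(V_c)^A| .\tag{3.2}$$

One has $V_b=V$. Regard $\mathbb F_p[B]$ as the space of functions $f\colon B\to\mathbb F_p$, so that $\mathbb F_p\nu$ consists of the constants. Each element of $V$ has a unique representative $f$ with $f(1)=0$. This element is fixed by $B$ if and only if, for every $g\in B$, the difference $f(gh)-f(h)$ does not depend on $h$. This means that $f$ is a homomorphism. Therefore $|\mathcal N(b)|=p^d$.

On the other hand,
$$\mathbb F_p[B]/(1-\bar a)\mathbb F_p[B]\cong\mathbb F_p[B/\langle\bar a\rangle].$$
The image of $\nu$ in this module is zero, because $p$ divides the order of $\bar a$. Hence $V_a\cong\mathbb F_p[B/\langle\bar a\rangle]$. The fixed subspace of this module has dimension one, so $|\mathcal N(a)|=p\neq p^d$. Thus the first condition fails. ∎

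## 4 Subgroups of prime index

If $H$ has prime index, all classes outside $H$ are non-split. The second question of [1] therefore concerns the classes contained in $H$.

**Theorem 4.1.** *Let $H$ be a normal subgroup of prime index $p$ in a finite group $G$. Suppose that every class of $G$ contained in $H\setminus Z(H)$ is split. Then $H$ is nilpotent.*

We shall use the theorem of Hughes and Thompson [6] and Kegel [7] in the following form: *if $K$ is a normal subgroup of prime index $p$ in a finite group $L$, and all elements of $L\setminus K$ have order $p$, then $K$ is nilpotent.*

*Proof of Theorem 4.1.* Let $t\in G\setminus H$. The element $t^p$ lies in $H$. Its centralizer contains $t$ and hence maps onto $G/H$. So the class of $t^p$ is non-split, and the hypothesis gives $t^p\in Z(H)$.

The subgroup $Z(H)$ is normal in $G$. We have shown that all elements of $G/Z(H)$ outside $H/Z(H)$ have order $p$. By the theorem quoted above, $H/Z(H)$ is nilpotent. Hence $H$ is nilpotent. ∎

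**Remark 4.2.** A non-split class contained in $Z(H)$ consists of one element, which then lies in $Z(G)$. Therefore it makes no difference whether "non-central" in the question refers to $H$ or to $G$.

## 5 Examples

**1) General linear groups.** Let $G=\mathrm{GL}_n(q)$ and $H=\mathrm{SL}_n(q)$. A class is non-split if and only if the greatest common divisor of the sizes of its Jordan blocks is prime to $q-1$ (see [1, Section 3.2]). By Theorem 3.1, for any $\xi,\eta\in\mathbb F_q^*$, there is a commuting matching between the classes of this kind with determinant $\xi$ and those with determinant $\eta$. Since the characteristic does not divide $q-1$, the commuting representatives can be chosen to have the same unipotent part.

**2) Three cosets.** Theorem 3.1 does not extend to three cocyclic cosets. Let $A=C_2\times C_2$, $H=\mathbb F_2[A]$, and $G=H\rtimes A$. The three non-trivial cosets are cocyclic. The element $z=\sum_{g\in A}g$ of $H$ has order two and generates $H^A$.

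For $c\ne1$, the square of $(v,c)$ is $(1+c)v\in H$. The kernel of $1+c$ on $H$ equals its image, so squaring induces an isomorphism of $A$-modules $H/(1+c)H\to(1+c)H$. As in (3.2), it follows that the class of $(v,c)$ is non-split if and only if its square is fixed by $A$. Thus each non-trivial coset contains two non-split classes, one with square $1$ and one with square $z$.

Let $x$, $y$, $w$ be pairwise commuting elements, one from each non-trivial coset. Then $(xy)^{-1}w\in H^A=\langle z\rangle$, and hence $w^2=x^2y^2$. If two such triples represented all six non-split classes, the product of their two equations would give $z=z\cdot z=1$, a contradiction.

The quotient in this example is not cyclic. For a cyclic quotient of composite order, we do not know whether the partition in Theorem 3.3 can be extended to all cosets at once.

**3) Composite index.** The index in Theorem 4.1 has to be prime, as a standard example of a fixed-point-free automorphism shows. In $\mathrm{SL}_2(7)$, take
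$$s=\begin{pmatrix}2&0\\0&4\end{pmatrix},\qquad t=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Then $s$ has order 3, $t$ has order 4, and $t$ inverts $s$. The group $H=\mathbb F_7^2\rtimes\langle s\rangle$ is not nilpotent, and $C_H(t)=1$. In $G=H\rtimes\langle t\rangle$, the coset $Ht$ is therefore a single class. By Theorem 3.1, the identity is the only non-split class in $H$.
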